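# Posterior contraction for non-commuting linear inverse problems from one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapiou, Larsson and Stuart identified the posterior of a Gaussian linear inverse problem and proved contraction rates without assuming that the prior covariance, noise covariance and forward operator commute. We give a short, self-contained proof of all three of their main theorems under weaker hypotheses. The posterior is identified by computing two covariances. One application of the Cauchy–Schwarz inequality then bounds the bias, the variance and the posterior spread by the sums that occur in the diagonal model. No interpolation theory, operator monotonicity or testing argument is used.

## 1. The theorem

Let $X$ be a real separable Hilbert space. Let $A^{-1},C_0,C_1$ be bounded, self-adjoint, positive, injective operators on $X$, with $C_0$ of trace class. For $n\ge1$ and $\tau>0$ consider the model

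$$
y=A^{-1}u+n^{-1/2}\xi,\qquad u\sim N(0,\tau^2C_0),\quad \xi\sim N(0,C_1)\ \text{ independent}.
$$

Let $(\phi_k)$ be an orthonormal basis with $C_0\phi_k=\kappa_k\phi_k$, and write $v_k$ for coordinates in this basis. The noise need not lie in $X$. It is the centred Gaussian sequence with $\mathbb E\,\xi_k\xi_l=\langle C_1\phi_k,\phi_l\rangle$, and observing $y$ means observing its coordinates.

For $t\in\mathbb R$, let $X^t$ be the space of sequences with
$$
\|v\|_t^2=\sum_k\kappa_k^{-t}v_k^2<\infty .
$$
Thus $X^0=X$, and $X^{-t}$ is dual to $X^t$ under $\langle f,v\rangle=\sum_k f_kv_k$.

Fix $a>-1$ and put $\Delta=a+1$ and $\rho=\max(0,-a)$. We make two assumptions.

**(H1)** There is $s_0$ with $0\le s_0<\min(1,\Delta)=1-\rho$ such that $T_s:=\sum_k\kappa_k^s<\infty$ for all $s>s_0$.

**(H2)** The operator $K=C_1^{-1/2}A^{-1}$ is defined on the linear span of the $\phi_k$ and satisfies there, for some $L\ge1$,
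$$
L^{-1}\|v\|_{-a}^2\le\|Kv\|^2\le L\|v\|_{-a}^2 .
$$

So $K$ extends to a bounded map $X^{-a}\to X$, with adjoint $K^*:X\to X^a\subset X^{-1}$. By continuity, $A^{-1}=C_1^{1/2}K$ on $X^\rho=X\cap X^{-a}$. Define

$$
\lambda=\frac1{n\tau^2},\qquad B=K^*K+\lambda C_0^{-1}:X^1\to X^{-1}.
$$

The form $\langle Bv,w\rangle$ is an equivalent inner product on $X^1$. By the Riesz representation theorem, $B$ is an isomorphism.

**Theorem.** *Assume (H1) and (H2).*

**(a)** *The posterior is $\mu^y=N(m,n^{-1}B^{-1})$, where $m\in X^1$ is the unique solution of $Bm=A^{-1}C_1^{-1}y$ in $X^{-1}$. The right-hand side is defined in (2) below.*

*Now let the data be $y=A^{-1}u^\dagger+n^{-1/2}\xi$ for a fixed $u^\dagger\in X^\gamma$, $\gamma\ge1$. Given $\varepsilon>0$, put*
$$
g=\min(\gamma,\Delta+1),\qquad q=a+g+s_0+\varepsilon,\qquad \tau=n^{-(g-1+s_0+\varepsilon)/(2q)} .
$$
*The following bounds hold with $c$ independent of $n$, $\eta$ and $u^\dagger$.*

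**(b)** *For $-a\le\eta\le1$,*
$$
\mathbb E\|m-u^\dagger\|_\eta^2\le c\,(1+\|u^\dagger\|_g^2)\,n^{-(g-\eta)/q}.
$$

**(c)** *With $\varepsilon_n=n^{-(g-\rho)/(2q)}$,*
$$
\mathbb E\int\|u-u^\dagger\|_\rho^2\,\mu^y(du)\le c\,(1+\|u^\dagger\|_g^2)\,\varepsilon_n^2 .
$$
*In particular, $\mathbb E\,\mu^y\{u:\|u-u^\dagger\|\ge M_n\varepsilon_n\}\to0$ whenever $M_n\to\infty$.*

**This contains Theorems 2.1–2.3 of Agapiou, Larsson and Stuart [1].** In their notation, $a=2\ell-\beta$. Hypotheses (H1) and (H2) follow from items 1–3 of their Assumption 3.1. We do not need items 4–7, and their condition $\Delta>2s_0$ is weakened to $\Delta>s_0$.

- Part (a) is their Theorem 2.1. Indeed, $nB=nA^{-1}C_1^{-1}A^{-1}+\tau^{-2}C_0^{-1}$, and equality in $X^{-1}$ is their notion of weak solution.
- In part (b), put $\eta=-a+\theta\Delta$ with $\theta\in[0,1]$. Then
$$
\frac{g-\eta}{q}=\frac{\Delta+g-1-\theta\Delta}{\Delta+g-1+s_0+\varepsilon}.
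$$
This gives all three cases of their Theorem 2.2, with the same $\tau$.
- In part (c), $g-\rho$ equals $g$ if $\beta-2\ell\le0$, and $\Delta+g-1$ otherwise. This gives all four rates of their Theorem 2.3.

## 2. Earlier proofs and what is new

Knapik, van der Vaart and van Zanten [2] obtained sharp rates for simultaneously diagonalizable operators, where the problem reduces to estimating explicit sums.

The proof in [1] for non-commuting operators occupies Sections 4–7 of that paper. It identifies the posterior through its density, Fernique's theorem, Galerkin approximation and weak convergence of measures. It then derives the rates from two families of operator bounds for $B^{-1}$, both proved by interpolation.

The simplest later treatment I know is Mathé's [3]. Following the Hilbert-scale approach that goes back to Natterer [4], he showed that a single link condition such as (H2) suffices for contraction in $X$. His argument transfers the problem to the spectral calculus of $C_0^{1/2}K^*KC_0^{1/2}$. It covers general link and smoothness functions, which we do not consider. For powers, its hypotheses correspond to $a>0$.

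Gugushvili, van der Vaart and Yan [5] also assume $a>0$. They use tests, prior mass bounds and Galerkin inversion, and they allow non-Gaussian priors. Jia, Peng and Gao [6] use an auxiliary diagonal problem in an empirical Bayes setting, together with further operator assumptions and interpolation estimates.

**The contribution here is the proof.** It reduces the non-commuting case to the diagonal sums in one step, inequality (4). The table shows what this replaces.

| Step | Agapiou–Larsson–Stuart [1] | Mathé [3] | This paper |
|---|---|---|---|
| Posterior | Density, Fernique, Galerkin limit | Quoted | Two covariances |
| Bias | Interpolated operator bounds | Operator monotonicity, an operator interpolation theorem, Douglas' range theorem | (4) |
| Variance | The same bounds, and extra mapping assumptions | Quoted comparison with the spread | The same use of (4) |
| Spread | A second family of operator bounds, and a frequency splitting | Operator monotonicity, Weyl's monotonicity theorem | (4) for a basis vector |

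The ingredients are classical. Conditioning by means of an independent residual is the textbook Gaussian argument; see [7, 8] for the Hilbert space theory. Testing an equation against its solution is the energy method, which also begins the proof of [1, Proposition 6.1]. The saving comes from keeping the $\lambda$-dependent diagonal weights on *both* sides of the energy estimate. After that, only variances of single coordinates matter, and every remaining estimate is an inequality between numbers.

## 3. Proof of (a)

**Whitening.** Apply Gram–Schmidt to $(\phi_k)$ in the inner product $\langle C_1\cdot,\cdot\rangle$ to obtain $(\psi_j)$. Since $C_1^{1/2}$ is bounded with dense range, the vectors $e_j=C_1^{1/2}\psi_j$ form an orthonormal basis of $X$. The change from $(\phi_k)$ to $(\psi_j)$ is triangular and invertible. So for $u\in X^\rho$, observing $y$ is equivalent to observing

$$
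Y_j=\langle y,\psi_j\rangle=\langle Ku,e_j\rangle+n^{-1/2}W_j,\qquad W_j\ \text{i.i.d. }N(0,1).
$$

This applies to $u=u^\dagger$. It also applies to a draw from the prior, because $\mathbb E\|u\|_\rho^2=\tau^2T_{1-\rho}<\infty$.

By Parseval's identity and (H2),
$$
\sum_j\|K^*e_j\|_{-1}^2=\sum_k\kappa_k\|K\phi_k\|^2\le LT_\Delta<\infty .
$$
Hence the series of independent centred terms $\zeta=\sum_jW_jK^*e_j$ converges in $X^{-1}$, almost surely and in mean square. Its coordinates satisfy

$$
\mathbb E\zeta_k=0,\qquad \mathbb E\zeta_k^2=\|K\phi_k\|^2\le L\kappa_k^a. \tag{1}
$$

We have $y=\sum_jY_jC_1\psi_j$ coordinatewise, and $A^{-1}\psi_j=K^*e_j$. We apply $A^{-1}C_1^{-1}$ term by term:

$$
A^{-1}C_1^{-1}y:=\sum_jY_jK^*e_j=K^*Ku+n^{-1/2}\zeta\ \in X^{-1}. \tag{2}
$$

Thus $m=B^{-1}(K^*Ku+n^{-1/2}\zeta)$ is a measurable function of $Y$ with values in $X^1$.

**Conditioning.** Let $u$ be drawn from the prior. The operator $S=I-B^{-1}K^*K$ is bounded on $X^\rho$ and equals $\lambda B^{-1}C_0^{-1}$ on $X^1$. Therefore

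$$
\tau^2SC_0f=n^{-1}B^{-1}f\qquad(f\in X^{-1}). \tag{3}
$$

The residual $r=u-m=Su-n^{-1/2}B^{-1}\zeta$ is centred and jointly Gaussian with $Y$. Since $\mathbb E[Y_ju]=\tau^2C_0K^*e_j$ and $\mathbb E[Y_j\zeta]=n^{-1/2}K^*e_j$, identity (3) gives

$$
\mathbb E[Y_j\,r]=\tau^2SC_0K^*e_j-n^{-1}B^{-1}K^*e_j=0 .
$$

So $r$ is independent of $Y$, and hence of $m$. Using (3) again,

$$
\mathbb E[r_k\,r]=\mathbb E[u_k\,r]=\tau^2SC_0\phi_k=n^{-1}B^{-1}\phi_k .
$$

We have written $u=m(Y)+r$ with $r\sim N(0,n^{-1}B^{-1})$ independent of $Y$. This proves (a). ∎

## 4. Proof of (b) and (c)

Put
$$
d_k=\kappa_k^a+\lambda\kappa_k^{-1},\qquad \delta=\lambda^{1/\Delta}.
$$
In the diagonal model $K=C_0^{a/2}$, the $d_k$ would be the eigenvalues of $B$.

**Two inequalities.** Let $w\in X^1$ and $f=Bw$. By (H2) and Cauchy–Schwarz,

$$
\sum_kd_kw_k^2\le L\langle Bw,w\rangle=L\sum_kf_kw_k\le L\Big(\sum_k\frac{f_k^2}{d_k}\Big)^{1/2}\Big(\sum_kd_kw_k^2\Big)^{1/2}.
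$$

The sums are finite, so

$$
\boxed{\ \sum_kd_kw_k^2\le L^2\sum_k\frac{f_k^2}{d_k}\quad\text{whenever }Bw=f.\ } \tag{4}
$$

Next, $x^t\le x^{-a}+x$ for $x>0$ and $-a\le t\le1$. Taking $x=\delta/\kappa_k$ and multiplying by $\delta^a$ gives

$$
d_k\ge\delta^{a+t}\kappa_k^{-t}\qquad(-a\le t\le1). \tag{5}
$$

Fix $s$ with $s_0<s<\min(s_0+\varepsilon,\,1-\rho)$. We will use (5) with $t=\eta$, $2-g$, $s-a$ and $s+\rho$. All four lie in $[-a,1]$, because $1\le g\le a+2$, $\rho\ge-a$ and $0<s<1-\rho\le a+1$.

**The mean.** By (2) with $u=u^\dagger$,
$$
B(m-u^\dagger)=n^{-1/2}\zeta-\lambda C_0^{-1}u^\dagger .
$$
Apply (4) and take expectations using (1). Bound the left side from below by (5) with $t=\eta$. This gives

$$
\delta^{a+\eta}\,\mathbb E\|m-u^\dagger\|_\eta^2\le L^2\sum_k\frac{\lambda^2\kappa_k^{-2}(u_k^\dagger)^2}{d_k}+\frac{L^3}{n}\sum_k\frac{\kappa_k^a}{d_k}. \tag{6}
$$

Now use (5) with $t=2-g$ in the first sum and $t=s-a$ in the second. Since $\lambda^2=\delta^{2a+2}$,

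$$
\delta^{a+\eta}\,\mathbb E\|m-u^\dagger\|_\eta^2\le L^2\delta^{a+g}\|u^\dagger\|_g^2+L^3T_s\,n^{-1}\delta^{-s}. \tag{7}
$$

**The spread.** Take $f=\phi_k$ in (4) and keep only the $k$-th term on the left. This gives $\langle B^{-1}\phi_k,\phi_k\rangle\le L/d_k$. By (a), and by (5) with $t=s+\rho$,

$$
\int\|u-m\|_\rho^2\,\mu^y(du)\le\frac Ln\sum_k\frac{\kappa_k^{-\rho}}{d_k}\le LT_s\,n^{-1}\delta^{-a-\rho-s}. \tag{8}
$$

**The rates.** The prescribed $\tau$ gives $\lambda=n^{-\Delta/q}$. So $\delta=n^{-1/q}\le1$ and $n^{-1}\delta^{-s}=\delta^{q-s}\le\delta^{a+g}$. Hence (7) yields

$$
\mathbb E\|m-u^\dagger\|_\eta^2\le\big(L^2\|u^\dagger\|_g^2+L^3T_s\big)\,\delta^{g-\eta},
$$

which is (b). Likewise, (8) is at most $LT_s\delta^{g-\rho}=LT_s\varepsilon_n^2$. Since

$$
\int\|u-u^\dagger\|_\rho^2\,\mu^y(du)=\|m-u^\dagger\|_\rho^2+\int\|u-m\|_\rho^2\,\mu^y(du),
$$

adding (b) with $\eta=\rho$ gives the bound in (c). The last assertion of (c) follows from $\|v\|\le\|C_0\|^{\rho/2}\|v\|_\rho$ and Markov's inequality. ∎

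## 5. Remarks and by-products

The proof is complete, and nothing in this section is needed for it.

**Agreement with the conventions of [1].** There, $A^{-1}C_1^{-1}$ is extended by continuity to a map $X^{\beta-\Delta}\to X^{-1}$, using item 7 of Assumption 3.1. Items 1, 2 and 4 make $C_1^{1/2}:X\to X^{\beta-\Delta}$ Hilbert–Schmidt. So $y=\sum_jY_jC_1^{1/2}e_j$ converges almost surely in $X^{\beta-\Delta}$, and their definition agrees with (2).

The choice of version of the posterior is also immaterial. By the Cameron–Martin theorem [9], shifting an i.i.d. normal sequence by an element of $\ell^2$ preserves its null sets. The law of $Y$ therefore has the same null sets for every fixed $u\in X^\rho$, and hence also under the prior.

**Three restrictions in [1] can be removed by the same inequalities.** For $a>0$, results of the kind in (i) and (ii) are already known [3, 5]. Item (iii) is the endpoint at which the method of [1] gives no convergence.

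**Proposition.** *Assume (H1) and (H2).*

1. *(i) If $\rho<\gamma<1$, then (c) still holds, and (b) holds for $-a\le\eta\le\gamma$.*
2. *(ii) If $s_0>0$ and $\kappa_k\le c_0k^{-1/s_0}$, then (b) and (c) hold with $\varepsilon=0$.*
3. *(iii) If $\gamma=1$ and $\varepsilon>0$, then $\mathbb E\|m-u^\dagger\|_1^2\to0$.*

*Proof.* (i) Write $u^\dagger=h+v$, where $h$ keeps the coordinates with $\kappa_k\ge\delta$. Then

$$
\|h\|_1^2\le\delta^{\gamma-1}\|u^\dagger\|_\gamma^2,\qquad \|v\|_t^2\le\delta^{\gamma-t}\|u^\dagger\|_\gamma^2\quad(t\le\gamma).
$$

Let $m_h$ be the posterior mean for the truth $h$ and the same noise, and put $w=B^{-1}K^*Kv$. Then $m-u^\dagger=(m_h-h)+w-v$. Bound the first term by (7) for $h$, with $g=1$.

For the second term, $\langle Bw,w\rangle=\langle Kv,Kw\rangle\le\|Kv\|\langle Bw,w\rangle^{1/2}$. By (5) and (H2),

$$
\delta^{a+\eta}\|w\|_\eta^2\le L\langle Bw,w\rangle\le L\|Kv\|^2\le L^2\delta^{a+\gamma}\|u^\dagger\|_\gamma^2 .
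$$

The third term is bounded above, with $t=\eta$. So (7) holds with $g=\gamma$, up to a constant factor. The rest of Section 4 is unchanged.

(ii) The parameter $s$ entered only through the sums $\sum_k\kappa_k^{-b}/d_k$ with $b\in\{-a,\rho\}$. Use (5) with both $t=b$ and $t=1$, and compare the sum with an integral:

$$
\delta^{a+b}\sum_k\frac{\kappa_k^{-b}}{d_k}\le\int_0^\infty\min\Big\{1,\big(c_0x^{-1/s_0}/\delta\big)^{1-b}\Big\}\,dx=c'\delta^{-s_0}.
$$

The integral is finite because $1-b>s_0$. Thus (7) and (8) hold with $s_0$ in place of $s$ and a constant in place of $T_s$.

(iii) Take $\eta=1$ in (6), divide by $\lambda$, and bound the second sum as in (7):

$$
\mathbb E\|m-u^\dagger\|_1^2\le L^2\sum_k\frac{\lambda}{\kappa_k^\Delta+\lambda}\,\kappa_k^{-1}(u_k^\dagger)^2+L^3T_s\,\delta^{s_0+\varepsilon-s}.
$$

As $n\to\infty$, the sum tends to zero by dominated convergence. The last term tends to zero because $s<s_0+\varepsilon$. ∎
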